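\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{\Vert #1\Vert_{\mathrm{op}}}
\newcommand{\lin}[1]{\Vert #1\Vert_{\mathrm{line}}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sign}{sign}

\title{Scaling nonnegative random matrices:\\ concentration without positivity or a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix scaling multiplies the rows and columns of a nonnegative matrix by positive factors in order to attain prescribed row and column sums. For a random matrix, one wants the result to be close to the scaled version of the mean. Existing guarantees of this kind control the scaling factors, and they require mean entries of comparable size or a spectral gap. We determine the worst-case error in operator norm, up to logarithmic factors, with no such assumption. The entries are independent, while the shape, the zero pattern, and the prescribed sums are arbitrary. If $p$ is the noise level and $k$ is the number of singular values above $1/2$ of the normalized scaled mean, then the error is at most $\sqrt p+pk$ up to logarithmic factors, and both terms are necessary. In particular, consider doubly-stochastic scaling of an $N\times N$ matrix with entries in $[0,p]$ and doubly-stochastic mean. The error tends to zero for every such matrix if $p=o(N^{-1/2}/\log N)$, whereas it can stay bounded below for positive matrices with $p=\mathcal O(\sqrt{\log N/N})$. For a doubly-stochastic matrix observed through $m$ Poisson counts per row, Sinkhorn's estimator has worst-case error $m^{-1/2}+\min\{1,k/m\}$ up to logarithmic factors, which can be far larger than the error of the unscaled counts.
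\end{abstract}

\section{Introduction}
Consider a nonnegative matrix $A\in\mathbb R^{M\times N}$ and positive vectors $\mathbf r\in\mathbb R^M$, $\mathbf c\in\mathbb R^N$ with a common sum $s$. The problem of \textit{matrix scaling} is to bring the row sums of $A$ to $\mathbf r$ and its column sums to $\mathbf c$ by rescaling rows and columns; see the survey~\cite{idel}. We allow zero entries, so we need approximate solutions as well as exact ones. Write $D(\mathbf v)$ for the diagonal matrix with diagonal $\mathbf v$.

\begin{defn}[Scalings and the scaled matrix]\label{def:scaling}
A \emph{scaling} of $A$ is a matrix $F=D(\mathbf x)AD(\mathbf y)$ with positive \emph{scaling factors} $\mathbf x,\mathbf y$. Its \emph{marginal error} is
\[
\err(F)=\Vert F\one-\mathbf r\Vert_1+\Vert F^T\one-\mathbf c\Vert_1 .
\]
If $A$ has a sequence of scalings whose marginal errors tend to zero, their limit is the \emph{scaled version} of $A$.
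\end{defn}

Such a sequence always converges, and the limit does not depend on the sequence (see Lemma~\ref{lem:marginals}). We will use the following classical facts.

\begin{thm}[Existence and continuity~\cite{rs,sk,sinkhorn72}]\label{thm:classical}
\emph{(a)} If a nonnegative matrix $Q$ has the same zero pattern as $A$, then some scaling of $A$ has the same row and column sums as $Q$.

\emph{(b)} Let $M=N$ and $\mathbf r=\mathbf c=\one$. If $\prod_iA_{i,\sigma(i)}>0$ for some permutation $\sigma$, then the scaled version of $A$ exists, and on the set of such matrices it depends continuously on $A$.
\end{thm}

The matrices that are scaled in applications are usually noisy. Examples include sampled contingency tables~\cite{deming}, the transition counts that motivated Sinkhorn~\cite{sinkhorn64}, kernel matrices in entropic optimal transport~\cite{cuturi}, and sequencing counts~\cite{biwhitening}. This raises a basic question. Let $\widetilde A$ be a nonnegative random matrix, and let $\widetilde P$ and $P$ be the scaled versions of $\widetilde A$ and of $A=\E[\widetilde A]$. When is $\widetilde P$ close to $P$?

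Landa~\cite{landa} answered this question for entries confined to a fixed interval $[a,b]$ with $a>0$. He showed that the scaling factors concentrate, and deduced that $\Vert\widetilde P-P\Vert_2=\mathcal O(\sqrt{\log N/N})$ in the doubly-stochastic case with independent entries. Duan, Lyu, and Powell~\cite{dlp} treated sub-exponential entries that may vanish, and also obtained scaling limits and fluctuation results. They assume comparable prescribed sums and a positive mean, and their constants deteriorate as the entries of the mean become unequal. Deterministic bounds on the scaling factors are available under spectral gap conditions, by work of Kwok, Lau, and Ramachandran~\cite{klr} and of He~\cite{he}. For the related Bradley--Terry model, Chen~\cite{chen} bounds the error of the parameters through effective resistances.

All of these results control the scaling factors uniformly, and so they need the matrix to be well connected. Clustered matrices, band matrices, and kernels with a small bandwidth are poorly connected. For such matrices the scaling factors need not concentrate at all (see Section~\ref{sec:examples}). The closest result we know that assumes no connectivity concerns existence only. Goel, Kapralov, and Khanna~\cite{gkk} found, up to logarithmic factors, the sampling rate at which every regular bipartite graph of a given size and degree retains a perfect matching.

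The purpose of this work is to answer the question for an arbitrary scalable mean. Our contributions are as follows. We first show that the error is governed by the noise level $p$ and the number $k$ of large singular values of $P$, and is at most $\sqrt p+pk$ up to logarithmic factors. It does not matter how close these singular values are to $1$ or how small the entries are; see Theorems~\ref{thm:expected} and~\ref{thm:whp} in Section~\ref{sec:upper}. We then show that this rate is optimal for all small $p$ and all $k$, both for positive matrices with mild multiplicative noise and for Poisson counts; see Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The term $pk$ is created by the scaling itself. As a consequence, we locate the entry size $N^{-1/2}$ as the threshold below which doubly-stochastic scaling always concentrates; see Corollary~\ref{cor:ds} in Section~\ref{sec:ds}. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:proofs} contains the proofs.

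\section{Main results}

\subsection{Concentration of $\widetilde P$ around $P$ in operator norm}\label{sec:upper}
After multiplying $\mathbf r$ and $\mathbf c$ by a common constant, we assume that all $r_i\ge1$ and all $c_j\geq 1$. Let $\widetilde A$ have independent nonnegative entries, and suppose that $A=\E[\widetilde A]$ has a scaling $P=D(\mathbf x)AD(\mathbf y)$ with row sums $\mathbf r$ and column sums $\mathbf c$. Define
\[
W=D(\mathbf x)\widetilde AD(\mathbf y).
\]
Then $\E[W]=P$, and $W$ has the same scalings as $\widetilde A$.

\begin{defn}[Noise level]\label{def:noise}
Let $0<p\le1/2$. We say that $\widetilde A$ has \emph{noise level} $p$ if, for all $i,j$,
\begin{equation}\label{eq:noise}
\log\E\, e^{t(W_{i,j}-P_{i,j})}\le pP_{i,j}t^2\qquad\text{whenever }|t|\le 1/p .
\end{equation}
\end{defn}

Since $e^t\le1+t+t^2$ for $|t|\le1$, condition~\eqref{eq:noise} holds whenever $0\le W_{i,j}\le p$. It also holds if $W_{i,j}$ is a Poisson variable, with any mean, multiplied by a constant in $(0,p]$. One may think of $1/p$ as the effective number of observations in a row or column.

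For $X\in\mathbb R^{M\times N}$, put $\widehat X=D(\mathbf r)^{-1/2}XD(\mathbf c)^{-1/2}$ and
\[
\op X=\Vert\widehat X\Vert_2,\qquad
\lin X=\max\Big\{\max_i\frac1{r_i}\sum_j|X_{i,j}|,\ \max_j\frac1{c_j}\sum_i|X_{i,j}|\Big\}.
\]
The Cauchy--Schwarz inequality gives $\op X\le\lin X$. We have $\op P=1$, so $\op{\widetilde P-P}$ is a relative error. In the doubly-stochastic case it is the usual operator norm. Our bounds involve the quantities
\[
k=\#\{\text{singular values of $\widehat P$ larger than }1/2\},\qquad \Lambda=\log(2s/p).
\]
The integer $k\ge1$ is often called the \textit{threshold rank}. For instance, a matrix made of $k$ nearly constant blocks that are weakly coupled has threshold rank $k$, however weak the coupling is.

Our first theorem holds for all values of the parameters.

\begin{thm}[Expected error]\label{thm:expected}
There is a universal constant $C$ such that, if $\widetilde A$ has noise level $p$, then
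\begin{equation}\label{eq:expected}
\E\Big[\sup_F\big(\op{F-P}-\err(F)\big)_+\Big]\le C\Lambda^2\big(\sqrt p+pk\big),
\end{equation}
where the supremum is over all scalings $F$ of $\widetilde A$.
\end{thm}

Whenever $\widetilde P$ exists, the supremum in~\eqref{eq:expected} is at least $\op{\widetilde P-P}$. Hence, if $\widetilde A$ is positive, then
\[
\E\op{\widetilde P-P}\le C\Lambda^2(\sqrt p+pk).
\]
The theorem also covers the output of any scaling algorithm that is stopped at a small marginal error. The next theorem shows that such outputs exist, and gives bounds that hold with high probability.

\begin{thm}[Existence and concentration]\label{thm:whp}
There are universal constants $\kappa,C>0$ with the following property. Suppose that $\widetilde A$ has noise level $p$ and that $pk\Lambda^2\le\kappa$, and let $q=\max_{i,j}P_{i,j}/(r_ic_j)$. Then, with probability at least $1-(p/s)^{10}$, some scaling of $\widetilde A$ has marginal error at most $Cpk\Lambda^2$, and every scaling $F$ of $\widetilde A$ satisfies
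\begin{align}
\op{F-P}&\le C\Big(\sqrt{p(1+kq)\Lambda}+pk\Lambda^2\Big)+\err(F),\label{eq:whp-op}\\
\lin{F-W}&\le C\Big(\sqrt{pk\Lambda}+pk\Lambda^2\Big)+\err(F).\label{eq:whp-line}
\end{align}
\end{thm}

Inequality~\eqref{eq:whp-line} is a statement about the scaling factors. If $F=D(\widetilde{\mathbf x})\widetilde AD(\widetilde{\mathbf y})$, it bounds
\[
\frac1{r_i}\sum_jW_{i,j}\Big|\frac{\widetilde x_i\widetilde y_j}{x_iy_j}-1\Big|
\]
for every row $i$, and likewise for every column. Thus the products $\widetilde x_i\widetilde y_j$ are accurate on almost all of the mass of each row and column, even when the individual factors do not concentrate.

Both proofs (Sections~\ref{sec:proof-whp} and~\ref{sec:proof-expected}) rest on the following plan. We solve the linearized scaling equations in all but the $k$ poorly conditioned directions. We then split the remaining error in the row and column sums into three parts. The first is small in $\ell_1$ norm. The second can be removed by an electrical flow of energy $\mathcal O(pk\Lambda)$. The third can be removed by multiplying each entry by $1+\mathcal O(p\Lambda)$. Each part is handled by its own deterministic stability lemma (Lemmas~\ref{lem:marginals}--\ref{lem:entrywise}), and none of these lemmas involves a condition number.

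\subsection{Optimality of the rate}\label{sec:lower}
The matrix $W$ satisfies $\op{W-P}=\mathcal O(\sqrt{p\Lambda}+p\Lambda)$ with high probability, whatever the value of $k$ (Lemma~\ref{lem:bernstein}). One might therefore hope to drop the term $pk$ from Theorem~\ref{thm:expected}. This is not possible.

\begin{thm}[Lower bound]\label{thm:lower}
There are universal constants $\kappa,p_0,C>0$ such that the following holds for every $p\le p_0$ and every integer $k\ge1$. In each of the two models below, there is a doubly-stochastic matrix $P$ of order $N\le Cp^{-2}\log(1/p)$, with at most $k$ singular values larger than $1/2$, such that with probability at least $1/3$ the scaled version $\widetilde P$ of $W$ exists and
\begin{equation}\label{eq:lower}
\Vert\widetilde P-P\Vert_2\ge\kappa\Big(\sqrt p+\min\Big\{1,\frac{pk}{\log(1/p)}\Big\}\Big).
\end{equation}
\begin{enumerate}
\item[\emph{(a)}] $0<P_{i,j}\le2p/3$ and $W_{i,j}=\xi_{i,j}P_{i,j}$, where the $\xi_{i,j}$ are independent and uniform on $\{1/2,3/2\}$ for a suitable set of entries, and equal $1$ elsewhere.
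\item[\emph{(b)}] The variables $W_{i,j}/p$ are independent Poisson variables with means $P_{i,j}/p$.
\end{enumerate}
\end{thm}

Both models have noise level $p$, and in both $\Lambda=\mathcal O(\log(1/p))$. Since $\Vert\widetilde P-P\Vert_2\le2$ always, Theorems~\ref{thm:expected} and~\ref{thm:lower} determine the worst-case error to within a factor $\mathcal O(\Lambda^3)$. We do not determine the exact powers of the logarithm.

\subsection{The threshold for doubly-stochastic scaling}\label{sec:ds}
For doubly-stochastic scaling, an upper bound on the entries of $W$ is by itself enough for both existence and concentration.

\begin{cor}\label{cor:ds}
Let $M=N$, $\mathbf r=\mathbf c=\one$, and $0\le W_{i,j}\le p\le1/2$. There are universal constants $\kappa,C>0$ such that, if $pk\log^2N\le\kappa$, then with probability at least $1-N^{-10}$ the matrix $\widetilde P$ exists and
\begin{equation}\label{eq:ds}
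\Vert\widetilde P-P\Vert_2\le C\Big(\sqrt{p\log N}+pk\log^2N\Big).
\end{equation}
Moreover $k\le4Np$, so the error tends to zero in probability whenever $p=o(N^{-1/2}/\log N)$. On the other hand, there is a sequence of positive examples with $N\to\infty$ and $p=\mathcal O(\sqrt{\log N/N})$ in which the error exceeds a positive constant with probability at least $1/3$.
\end{cor}

\begin{proof}
We have $1/N\le q\le p$. Hence $\Lambda=\mathcal O(\log N)$ and $\sqrt{pkq\Lambda}\le pk\Lambda^2$. By Theorem~\ref{thm:whp}, some scaling $F$ has $\err(F)<1$. If the nonzero entries in a set $I$ of rows all lie in a set $I'$ of columns, then $|I|-|I'|\le\err(F)<1$. Hall's marriage theorem and Theorem~\ref{thm:classical}(b) show that $\widetilde P$ exists, and~\eqref{eq:ds} follows from~\eqref{eq:whp-op}. Next, $k/4\le\Vert P\Vert_F^2\le Np$. For the last claim, apply Theorem~\ref{thm:lower}(a) with $k\ge p^{-1}\log(1/p)$ and use $1/p\le N\le Cp^{-2}\log(1/p)$.
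\end{proof}

If $\widetilde A_{i,j}\in[a,b]$, then one may take $p=(b/a)^2/N$ by~\cite[Lemma~2]{landa}. For fixed $b/a$, inequality~\eqref{eq:ds} thus recovers Landa's rate $\sqrt{\log N/N}$.

\section{Examples}\label{sec:examples}
We illustrate the results in three settings, all of them doubly stochastic.

\paragraph{Weakly coupled clusters.}
Let $P$ consist of two nearly constant diagonal blocks of order $N/2$, joined by one very small entry in each direction. Multiply these two entries by independent variables $\xi,\xi'$ that are uniform on $\{1/2,3/2\}$. The two entries must be equal in $\widetilde P$. As their size tends to zero, this forces the ratio $\widetilde x_i\widetilde y_j/(x_iy_j)$ at the first of them to tend to $\sqrt{\xi'/\xi}$. Hence the scaling factors do not concentrate under any normalization. Nevertheless $k=2$, and Corollary~\ref{cor:ds} gives the rate $\sqrt{\log N/N}$, even if all entries are perturbed in this way.

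\paragraph{Band matrices.}
Let $P$ be circulant with $w$ consecutive diagonals equal to $1/w$, and multiply its entries by independent variables in $[0,2]$ with mean $1$. Then $p=2/w$ and $k\le4N/w$, so $\widetilde P$ concentrates as soon as $w\gg\sqrt N\log N$. The spectral gap of $P$ has order $(w/N)^2$. For comparison, the criterion of~\cite{klr} asks that the squared gap dominate the relative error of the row sums. That error is typically of order $w^{-1/2}$, so the criterion needs $w$ to be at least of order $N^{8/9}$.

\paragraph{Sinkhorn's estimator.}
Suppose that we observe independent Poisson counts $\widetilde A_{i,j}$ with means $mP_{i,j}$ and estimate $P$ by scaling the counts, as proposed in~\cite{sinkhorn64}. Here $p=1/m$. As in the proof of Corollary~\ref{cor:ds}, the estimator exists with high probability once $m\ge Ck\log^2(Nm)$. Theorem~\ref{thm:expected} bounds its error by a multiple of $\log^2(Nm)(m^{-1/2}+k/m)$. For bounded $k$, a polylogarithmic number of counts per row therefore suffices. For $k$ of order $m\log m$, Theorem~\ref{thm:lower}(b) gives a matrix for which the estimator has constant error with probability at least $1/3$, although $\widetilde A/m$ has error $\mathcal O(\sqrt{\log m/m})$. Imposing the known row and column sums can thus turn a consistent estimator into an inconsistent one.

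\section{Proofs}\label{sec:proofs}

\subsection{Notation}
We view the rows and columns as the $n=M+N\le2s$ vertices of a bipartite graph, and the entries $e=(i,j)$ as its edges. Let $d_v\ge1$ be the prescribed sum at the vertex $v$, and let $D=D(\mathbf d)$. For a set $S$ of vertices, $\vol S=\sum_{v\in S}d_v$, and $\partial S$ is the set of entries with exactly one endpoint in $S$. Indicators of vertices, entries, and sets are written $\one_v$, $\one_e$, $\one_S$. For $e=(i,j)$ put $b_e=\one_i-\one_j\in\mathbb R^n$. For $\phi\in\mathbb R^n$ and $X\in\mathbb R^{M\times N}$, define
\[
(\nabla\phi)_e=b_e^T\phi,\qquad \dv X=\sum_eX_eb_e,\qquad L_X=\sum_eX_eb_eb_e^T .
\]
We write $X\circ Y$ for the entrywise product, $X[B]=\sum_{e\in B}X_e$, and $\Vert X\Vert_1=\sum_e|X_e|$. Exponentials, quotients, and inequalities of $M\times N$ matrices are entrywise. The scalings of $X$ are exactly the matrices $X\circ e^{\nabla\psi}$, and
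\[
\err(X)=\Vert\dv(X-P)\Vert_1,\quad \dv(X\circ\nabla\phi)=L_X\phi,\quad \lin X\le\Vert X\Vert_1,\quad \Vert\dv X\Vert_1\le2\Vert X\Vert_1 .
\]
For $X\ge0$, the Cauchy--Schwarz inequality and the Frobenius norm give, respectively,
\begin{equation}\label{eq:cs}
\lin{X\circ g}^2\le\lin X\sum_eX_eg_e^2,\qquad
\op{X\circ g}^2\le\max_{i,j}\frac{X_{i,j}}{r_ic_j}\sum_eX_eg_e^2 .
\end{equation}

Let $\lambda_1(X)\le\dots\le\lambda_n(X)$ be the eigenvalues of $D^{-1/2}L_XD^{-1/2}$. Each $\lambda_i(P)$ equals $1$ or $1\pm\sigma$ for a singular value $\sigma$ of $\widehat P$. Thus $\lambda_n(P)\le2$ and $\lambda_{k+1}(P)\ge1/2$, and by Weyl's inequality
\begin{equation}\label{eq:weyl}
\lambda_{k+1}(X)\ge\tfrac12-\err(X)-\op{X-P}.
\end{equation}
The symbol $\lesssim$ hides universal constants. Note that $\Lambda\ge\log4>1$.

\subsection{Lemmas supporting the proofs of Theorems~\ref{thm:expected} and~\ref{thm:whp}}
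The first three lemmas are deterministic. We start with a form of the principle that a monotone network does not amplify currents; compare~\cite{granot}.

\begin{lem}[Stability under a change of the sums]\label{lem:marginals}
Suppose that $X_e(\nabla\psi)_e>0$ whenever $X_e\ne0$. Then $\lin X\le\Vert\dv X\Vert_1$. In particular, any two scalings $F,F'$ of the same nonnegative matrix satisfy $\lin{F'-F}\le\Vert\dv(F'-F)\Vert_1$.
\end{lem}

\begin{proof}
Fix a vertex $v$ and let $\phi_w=\sign(\psi_w-\psi_v)$. Every term of $\sum_eX_e(\nabla\phi)_e$ is nonnegative, and the term of an entry incident to $v$ equals $|X_e|$. The sum equals $\phi^T\dv X\le\Vert\dv X\Vert_1$. Since $d_v\ge1$, the first claim follows. For the second, write $F'-F=F\circ(e^{\nabla\psi}-1)$.
\end{proof}

The next lemma says that a linearized scaling is close to a true scaling, with an error bounded by its energy. The linear correction need not be small at every entry.

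\begin{lem}[Stability of a linearized scaling]\label{lem:newton}
Let $V\ge0$, let $B_0$ be a set of entries, and let $g$ equal $0$ on $B_0$ and $\nabla\chi$ off $B_0$, for some vector $\chi$. If $V[B_0]+\sum_eV_eg_e^2\le\alpha$, then $V$ has a scaling $F$ with
\[
\Vert\dv(F-V\circ(1+g))\Vert_1\le4\alpha,\qquad\lin{F-V\circ(1+g)}\le44\alpha .
\]
\end{lem}

\begin{proof}
Let $B=B_0\cup\{e:|g_e|>1/2\}$ and $Q=V\circ(1+g\circ\one_{B^c})$. Then $V[B]\le4\alpha$ and $\Vert Q-V\circ(1+g)\Vert_1\le2\alpha$. By Theorem~\ref{thm:classical}(a), $V$ has a scaling $F=V\circ e^{\nabla\psi}$ with $\dv F=\dv Q$. This gives the first inequality.

Let $\varphi(t)=t\log t-t+1$ and $\KL(X,Y)=\sum_eY_e\varphi(X_e/Y_e)$, summing over the support of $V$. We have
\[
\KL(Q,V)-\KL(F,V)=\KL(Q,F)+\psi^T\dv(Q-F)=\KL(Q,F)\ge0 .
\]
Since $\varphi(t)\le(t-1)^2$, it follows that $\KL(F,V)\le\alpha$. Since $\varphi\ge0$ and $t\le\varphi(t)+2$, we get $F[B]\le\alpha+2V[B]\le9\alpha$.

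Now $F'=F\circ\one_{B^c}$ and $F''=V\circ e^{\nabla\chi}\circ\one_{B^c}$ are two scalings of $V\circ\one_{B^c}$. We have $\Vert F-F'\Vert_1\le9\alpha$. Also $\Vert Q-F''\Vert_1\le V[B]+\alpha\le5\alpha$, because $|e^t-1-t|\le t^2$ for $|t|\le1/2$. Therefore $\Vert\dv(F'-F'')\Vert_1\le28\alpha$, and Lemma~\ref{lem:marginals} gives $\lin{F'-F''}\le28\alpha$. The four errors add up to $(9+28+5+2)\alpha$.
\end{proof}

The third lemma shows that scaling amplifies an entrywise relative perturbation by a factor of at most $\mathcal O(k\Lambda)$. Its proof adapts the ball-growing argument of Oveis Gharan and Trevisan~\cite{ogt} to the level sets of the scaling factors.

\begin{lem}[Stability under entrywise perturbations]\label{lem:entrywise}
Let $F\ge0$ satisfy $\lin F\le2$ and $\lambda_{k+1}(F)\ge1/4$. Let $0<\varepsilon\le1/10$ and $|\theta_e|\le\varepsilon$ for all $e$. Then $F\circ e^\theta$ has a scaling $F'$ with $\dv F'=\dv F$ and
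\[
e^{-C\varepsilon k\Lambda}F\le F'\le e^{C\varepsilon k\Lambda}F,
\]
where $C$ is universal.
\end{lem}

\begin{proof}
Let $U=F\circ e^\theta$. By Theorem~\ref{thm:classical}(a) there is $F'=U\circ e^{\nabla\psi}$ with $\dv F'=\dv F$. For $S_t=\{v:\psi_v>t\}$,
\[
\sum_{e\in\partial S_t}U_e\big|e^{(\nabla\psi)_e}-1\big|=\one_{S_t}^T\dv(F'-U)=\one_{S_t}^T\dv(F-U)\le(e^\varepsilon-1)F[\partial S_t].
\]
An entry with $|(\nabla\psi)_e|>4\varepsilon$ contributes at least $e^{-\varepsilon}(1-e^{-4\varepsilon})F_e\ge2(e^\varepsilon-1)F_e$ to the left side. Such entries therefore carry at most half of $F[\partial S_t]$. Every other entry of $\partial S_t$ has both endpoints in $\{v:|\psi_v-t|\le4\varepsilon\}$. Using $\lin F\le2$, we obtain
\begin{equation}\label{eq:level}
F[\partial S_t]\le2\vol\{v:|\psi_v-t|\le4\varepsilon\}\qquad\text{for all }t.
\end{equation}

Fix a vertex $v$ and let $I_j=\{w:-5\varepsilon j<\psi_w-\psi_v\le5\varepsilon j\}$ for $j\ge1$. Since $1\le\vol I_j\le2s$, there is an even $j\le j_0$ with $\vol I_{j+1}\le\frac{21}{20}\vol I_{j-1}$, where $j_0\lesssim\Lambda$ does not depend on $v$. Applying~\eqref{eq:level} at $t=\psi_v\pm5\varepsilon j$ gives
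\[
F[\partial I_j]\le2(\vol I_{j+1}-\vol I_{j-1})\le\tfrac1{10}\vol I_j .
\]
Suppose that $k+1$ values of $\psi$ were pairwise more than $10\varepsilon j_0$ apart. We would obtain $k+1$ disjoint sets of this kind. Every linear combination $\phi$ of their indicators would satisfy $\phi^TL_F\phi\le\frac15\phi^TD\phi$, contradicting $\lambda_{k+1}(F)\ge1/4$. Hence the values of $\psi$ are covered by at most $k$ intervals of length $20\varepsilon j_0$.

Finally, let $F_e>0$. By~\eqref{eq:level}, every $t$ strictly between the values of $\psi$ at the endpoints of $e$ is within $4\varepsilon$ of a value of $\psi$. Thus $|(\nabla\psi)_e|\le k(20j_0+8)\varepsilon$, which proves the lemma.
\end{proof}

From now on $E=W-P$. We use Bernstein's inequality in two forms.

\begin{lem}[Bernstein inequalities]\label{lem:bernstein}
Assume~\eqref{eq:noise} and let $\tau>0$.

\emph{(a)} Fix any order of the entries. Let $a_e$ be a function of the entries of $W$ preceding $e$, with $|a_e|\le\bar a_e$ for deterministic $\bar a_e$. With probability at least $1-2e^{-\tau}$,
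\[
\Big|\sum_ea_eE_e\Big|\le2\Big(p\tau\sum_eP_e\bar a_e^2\Big)^{1/2}+p\tau\max_e\bar a_e .
\]

\emph{(b)} Let $Y_e$ be deterministic symmetric $n\times n$ matrices. With probability at least $1-2ne^{-\tau}$,
\[
\Big\Vert\sum_eE_eY_e\Big\Vert_2\le2\Big(p\tau\Big\Vert\sum_eP_eY_e^2\Big\Vert_2\Big)^{1/2}+p\tau\max_e\Vert Y_e\Vert_2 .
\]
In particular, $\op E\le2\sqrt{p\tau}+p\tau$ with this probability.
\end{lem}

\begin{proof}
In (a), put $\sigma^2=p\sum_eP_e\bar a_e^2$ and $\beta=p\max_e\bar a_e$. Successive conditioning bounds the moment generating function of the sum by $e^{\sigma^2t^2}$ for $|t|\le1/\beta$. Apply Chernoff's bound with $|t|=\min\{\sqrt\tau/\sigma,1/\beta\}$. In (b), diagonalizing $Y_e$ gives $\log\E e^{tE_eY_e}\preceq pP_et^2Y_e^2$ for $|t|\Vert Y_e\Vert_2\le1/p$, with matrix exponential and logarithm. We conclude in the same way from Tropp's inequality~\cite[Theorem~3.6]{tropp12}, which states that for independent symmetric $X_e$ and $t>0$,
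\[
\Pr\Big\{\lambda_{\max}\Big(\sum_eX_e\Big)\ge a\Big\}\le e^{-ta}\operatorname{tr}\exp\Big(\sum_e\log\E e^{tX_e}\Big).
\]
For the last claim take $Y_{(i,j)}=(\one_i\one_j^T+\one_j\one_i^T)/\sqrt{r_ic_j}$, for which $\Vert Y_e\Vert_2\le1$ and $\sum_eP_eY_e^2\preceq I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:whp}}\label{sec:proof-whp}
Set
\[
\Delta=pk\Lambda^2,\qquad\tau=C_0\Lambda,\qquad\rho=6\sqrt{p\tau},\qquad R=\frac1{25p\tau},\qquad\delta=\frac ps .
\]
The large universal constant $C_0$ is fixed first, and implied constants may depend on it. We assume $\Delta\le\kappa$, where $\kappa$ is chosen last. In particular, we may take $\rho$ as small as we wish and $R\ge64$.

\subsubsection{Setting aside the entries of large resistance}
Independent noise preserves a Laplacian whose effective resistances are small~\cite{ss}. We first arrange this by discarding a set of entries of small total weight. Decompositions with a similar purpose appear in~\cite{aalo,gkk}, and the determinant serves as a potential as it does in online row sampling~\cite{cmp}.

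We claim that there is a deterministic set $B$ of entries such that $P'=P\circ\one_{B^c}$ and $L=L_{P'}$ satisfy
\begin{equation}\label{eq:prune}
P[B]\lesssim\Delta,\qquad\lambda_{k+1}(P')\ge\tfrac14,\qquad b_e^T(L+\delta D)^{-1}b_e\le R\quad\text{for all }e\notin B .
\end{equation}
Start with $B=\emptyset$. As long as some $e\notin B$ violates the last condition, add it to $B$ and update $P'$ and $L$. This multiplies $\det(L+\delta D)$ by the positive number $1-P_eb_e^T(L+\delta D)^{-1}b_e\le e^{-RP_e}$. In particular, $P_e\le1/R$.

Suppose that $P[B]\le1/16$ before a step, so that $P[B]\le1/8$ after it. The numbers $\lambda_i(P)-\lambda_i(P')$ are nonnegative, and by taking traces their sum is at most $2P[B]\le1/4$. Hence $\lambda_i(P')\ge1/4$ for $i>k$, and
\[
R\,P[B]\le\sum_{i=1}^n\log\frac{\lambda_i(P)+\delta}{\lambda_i(P')+\delta}\le k\log(3/\delta)+8P[B].
\]
Since $\log(3/\delta)\le2\Lambda$, we get $P[B]\le4k\Lambda/R=100C_0\Delta\le1/16$. By induction these bounds persist until the process stops, which proves~\eqref{eq:prune}.

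Write $\lambda_i=\lambda_i(P')$. Choose vectors $h_1,\dots,h_n$ with $Lh_i=\lambda_iDh_i$ that are orthonormal for the inner product given by $D$. Define
\[
G=\sum_{i>k}\lambda_i^{-1}h_ih_i^T,\qquad K=\sum_{i\le k}Dh_ih_i^T,\qquad\bar h_i=\frac{h_i}{\sqrt{\lambda_i+\delta}} .
\]
Then $0\preceq G\preceq4D^{-1}\preceq4I$ and $GLG=G$. Moreover, for every $a\in\mathbb R^n$,
\begin{equation}\label{eq:GK}
LG+K=I,\qquad K(L+\delta D)K^T\preceq L+\delta D,\qquad (Ka)^T(L+\delta D)^{-1}Ka=\sum_{i\le k}(\bar h_i^Ta)^2 .
\end{equation}

\subsubsection{An event of high probability}
Let $W'=W\circ\one_{B^c}$, $E'=W'-P'$, and $H=L_{W'}+\delta D$. Define
\[
z=\dv E',\qquad u=-\nabla(Gz),\qquad\Gamma_{e,f}=b_e^TGb_f .
\]
Thus $u_e=-\sum_f\Gamma_{e,f}E'_f$, and $W\circ e^u$ is a scaling of $W$. Fix an order of the entries, and let $u^<_e$ and $u^>_e$ be the parts of this sum with $f<e$ and $f>e$. Then
\begin{equation}\label{eq:split}
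u_e=u_e^<+u_e^>-\Gamma_{e,e}E'_e,\qquad0\le\Gamma_{e,e}\le8 .
\end{equation}
Put $z'=\dv(E'\circ(u^<+u^>))$. Let $\Omega$ be the event on which all of the following hold:
\begin{enumerate}
\item[(E1)] $|E_e|\le2\sqrt{p\tau P_e}+p\tau$ for all $e$, $\ \lin W\le2$, $\ W[B]\le2P[B]+2p\tau$, and $\op E\le\rho$.
\item[(E2)] $\frac12(L+\delta D)\preceq H\preceq\frac32(L+\delta D)$.
\item[(E3)] $|u_e|,|u^<_e|,|u^>_e|\le\rho$ for all $e$.
\item[(E4)] $|h^Tz|\le\rho$ and $|h^Tz'|\le2\rho^2$ for each $h=G\one_v$ and each $h=\bar h_i$ with $i\le k$.
\end{enumerate}
We claim that, for $C_0$ large enough,
\begin{equation}\label{eq:prob}
\Pr(\Omega^c)\le e^{-C_0\Lambda/2}\le(p/s)^{10}.
\end{equation}

Item (E1) follows directly from Lemma~\ref{lem:bernstein}. For (E2), apply Lemma~\ref{lem:bernstein}(b) with $Y_e=(L+\delta D)^{-1/2}b_eb_e^T(L+\delta D)^{-1/2}$ for $e\notin B$ and $Y_e=0$ otherwise. By~\eqref{eq:prune}, $\Vert Y_e\Vert_2\le R$ and $\sum_eP_eY_e^2\preceq RI$. The resulting bound is $2/5+1/25<1/2$.

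For (E3) and (E4), observe that each of the deterministic vectors $h=Gb_e$, $h=G\one_v$, and $h=\bar h_i$ satisfies
\[
\sum_fP'_f(\nabla h)_f^2=h^TLh\le8,\qquad\max_{f\notin B}|(\nabla h)_f|\le\sqrt R .
\]
For the first two kinds, this follows from $GLG=G\preceq4I$ and $R\ge64$. For $\bar h_i$, it follows from $\bar h_i^T(L+\delta D)\bar h_i=1$, \eqref{eq:prune}, and the Cauchy--Schwarz inequality. Lemma~\ref{lem:bernstein}(a) therefore bounds $h^Tz=\sum_fE'_f(\nabla h)_f$, or any fixed part of this sum, by $2\sqrt{8p\tau}+p\tau\sqrt R\le\rho$. This gives (E3) and the first half of (E4). Next,
\[
h^Tz'=\sum_eE'_e(\nabla h)_eu^<_e+\sum_eE'_e(\nabla h)_eu^>_e .
\]
In the first sum, replace $u_e^<$ by $0$ whenever $|u_e^<|>\rho$. This changes nothing on (E3). The coefficient of $E'_e$ depends only on earlier entries and is now at most $\rho|(\nabla h)_e|$ in absolute value, so Lemma~\ref{lem:bernstein}(a) bounds the sum by $\rho^2$. The second sum is treated in the same way with the order reversed. In total the failure probability is $\mathcal O(s^2e^{-\tau})$, which gives~\eqref{eq:prob}.

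For the rest of this proof we work on $\Omega$. Item (E1) implies $W[B]\lesssim\Delta$ and
\begin{equation}\label{eq:entries}
W_e\le2P_e+2p\tau,\qquad E_e^2\le9p\tau(P_e+W_e).
\end{equation}
Indeed, if $P_e\ge p\tau$ then $E_e^2\le9p\tau P_e$. Otherwise $|E_e|\le3p\tau$, and always $|E_e|\le P_e+W_e$.

\subsubsection{Correcting the row and column sums}
We have $\dv(P'\circ u)=-LGz$. By~\eqref{eq:split} and the identity $LG+K=I$,
\begin{equation}\label{eq:residual}
\dv(W'\circ(1+u))=\dv P'+\zeta+\eta,
\end{equation}
where
\[
\zeta=K(z+z'),\qquad\eta=LGz'-\sum_e\Gamma_{e,e}(E'_e)^2b_e .
\]
We remove $\eta$ and $\zeta$ by different corrections.

First, $\eta=\dv X$ for $X_e=P'_e(\nabla Gz')_e-\Gamma_{e,e}(E'_e)^2$. By (E4) and~\eqref{eq:entries}, $|X_e|\le6\rho^2(P'_e+W'_e)$. Evaluating (E2) at $\one_S$ gives $P'[\partial S]\le2W'[\partial S]+\delta\vol S$. Hence, with $\varepsilon=18\rho^2\le\rho$,
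\[
|\one_S^T\eta|\le\varepsilon\big(W'[\partial S]+\delta\vol S\big)\qquad\text{for every set $S$ of vertices.}
\]
Consider the undirected network in which the edge $e$ has capacity $\varepsilon W'_e$, and one extra vertex is joined to each $v$ with capacity $\varepsilon\delta d_v$. The last display is the cut condition for routing the demands $\eta$, with the extra vertex absorbing their sum. By the max-flow min-cut theorem there is a matrix $\theta$, vanishing on $B$, such that
\begin{equation}\label{eq:theta}
|\theta_e|\le\varepsilon,\qquad\Vert\eta-\dv(W\circ\theta)\Vert_1\le2\varepsilon\delta s\le p .
\end{equation}

Second, let $\chi=-H^{-1}\zeta$, and let $g$ equal $\nabla\chi$ off $B$ and $0$ on $B$. By (E2), \eqref{eq:GK}, and (E4),
\begin{equation}\label{eq:energy}
\sum_eW_eg_e^2+\delta\chi^TD\chi=\zeta^TH^{-1}\zeta\le2k(\rho+2\rho^2)^2\lesssim pk\Lambda .
\end{equation}
Also $\dv(W\circ g)=L_{W'}\chi=-\zeta-\delta D\chi$, and
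\[
\Vert\delta D\chi\Vert_1\le(2\delta s)^{1/2}(\delta\chi^TD\chi)^{1/2}\lesssim\Delta .
\]
Let $U=W\circ(1+u-\theta+g)$. Combining these facts with~\eqref{eq:residual} and~\eqref{eq:theta}, we obtain
\begin{equation}\label{eq:errU}
\err(U)\le2P[B]+4W[B]+p+\Vert\delta D\chi\Vert_1\lesssim\Delta .
\end{equation}
Furthermore, \eqref{eq:cs}, \eqref{eq:entries}, and~\eqref{eq:energy} give
\begin{equation}\label{eq:sizes}
\lin{W\circ(u-\theta)}\le4\rho,\qquad\lin{W\circ g}\lesssim\sqrt{pk\Lambda},\qquad\op{W\circ g}\lesssim\sqrt{pkq\Lambda}+\Delta .
\end{equation}

\subsubsection{Passing from $U$ to a scaling of $W$}
The matrix $U$ need not be a scaling of $W$, and it may have negative entries. Let $g^\circ=g\circ\one_{\{|g|\le\rho\}}$ and
\[
V=W\circ\Big(1+\frac{u-\theta}{1+g^\circ}\Big).
\]
Since $|u_e|,|g^\circ_e|\le\rho$ and $|\theta_e|\le18\rho^2$, we have $0\le V\le2W$ and
\begin{equation}\label{eq:V}
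V\circ e^{\theta'}=W\circ e^u\qquad\text{for some $\theta'$ with }\max_e|\theta'_e|\lesssim\rho^2 .
\end{equation}
A direct computation gives
\[
V\circ(1+g)-U=W\circ(u-\theta)\circ g\circ\one_{\{|g|>\rho\}} .
\]
As $|u_e-\theta_e|\le2\rho$, the $\ell_1$ norm of this matrix is at most $2\sum_eW_eg_e^2\lesssim\Delta$. We also have $V[B]+\sum_eV_eg_e^2\lesssim\Delta$. By Lemma~\ref{lem:newton} and~\eqref{eq:errU}, $V$ has a scaling $F_1$ with
\[
\err(F_1)\lesssim\Delta,\qquad\lin{F_1-U}\lesssim\Delta .
\]

By (E1) and~\eqref{eq:sizes}, $\op{F_1-P}\lesssim\sqrt\Delta$. If $\kappa$ is small enough, then $\lin{F_1}\le2$, and~\eqref{eq:weyl} gives $\lambda_{k+1}(F_1)\ge1/4$. By~\eqref{eq:V}, the matrix $F_1\circ e^{\theta'}$ is a scaling of $W$. Lemma~\ref{lem:entrywise} therefore yields a scaling $F_2$ of $W$ with
\[
\err(F_2)=\err(F_1)\lesssim\Delta,\qquad\lin{F_2-F_1}\lesssim\rho^2k\Lambda\lesssim\Delta .
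\]
This proves the existence claim. For any scaling $F$ of $W$, Lemma~\ref{lem:marginals} gives $\lin{F-F_2}\le\err(F)+\err(F_2)$. We conclude that on $\Omega$,
\begin{equation}\label{eq:expansion}
\lin{F-W\circ(1+u-\theta+g)}\le C\Delta+\err(F)\qquad\text{for every scaling $F$ of }\widetilde A .
\end{equation}
Inequalities~\eqref{eq:whp-op} and~\eqref{eq:whp-line} follow from~\eqref{eq:expansion}, \eqref{eq:sizes}, and $\op E\le\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:expected}}\label{sec:proof-expected}
The supremum in~\eqref{eq:expected} is at most $2$, because $\op F\le\lin F\le1+\err(F)$. We may thus assume $\Delta\le\kappa$ and keep the notation of Section~\ref{sec:proof-whp}. By~\eqref{eq:prob}, the event $\Omega^c$ contributes at most $2p$.

For $a\in\mathbb R^n$, define the electrical flow
\[
\Phi_W(a)=W'\circ\nabla(H^{-1}a).
\]
It is defined for every outcome, since $H\succeq\delta D$. We have $W\circ g=-\Phi_W(Kz)-\Phi_W(Kz')$. On $\Omega$, the bounds \eqref{eq:cs}, (E2), \eqref{eq:GK}, and (E4) give $\lin{\Phi_W(Kz')}\lesssim\sqrt k\rho^2\lesssim\Delta$. In view of~\eqref{eq:expansion} and~\eqref{eq:sizes}, it remains to prove that $Z(W)=\Phi_W(Kz)$ satisfies
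\begin{equation}\label{eq:goalZ}
\E\op{Z(W)}\lesssim\Lambda^2(\sqrt p+pk).
\end{equation}

\subsubsection{Resampling one entry}
Let $W^*$ be an independent copy of $W$. For $e\notin B$, let $t_e=W^*_e-W_e$ and $W^e=W+t_e\one_e$. All sums over $e$ below are restricted to $e\notin B$. The resolvent identity gives
\begin{equation}\label{eq:rankone}
\Phi_{W^e}(a)-\Phi_W(a)=t_e(b_e^TH^{-1}a)Y_e,\qquad Y_e=\one_e-\Phi_{W^e}(b_e).
\end{equation}

We check that $\op{Y_e}\le5$. Let $\phi=H^{-1}a$, and take the inner product of $L_{W'}\phi+\delta D\phi=a$ with $\sign\phi$. The first term is nonnegative, so $\Vert\delta D\phi\Vert_1\le\Vert a\Vert_1$. Thus $\Vert\dv\Phi_W(a)\Vert_1\le2\Vert a\Vert_1$, and Lemma~\ref{lem:marginals} gives $\lin{\Phi_W(a)}\le2\Vert a\Vert_1$. This holds for every nonnegative $W$, in particular for $W^e$, and $\Vert b_e\Vert_1=2$.

Replacing $W$ by $W^e$ adds $t_eb_e$ to $z$. Hence~\eqref{eq:rankone} gives
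\begin{equation}\label{eq:increment}
Z(W^e)-Z(W)=X_e+t_e\beta_eY_e+t_e^2\gamma_eY_e,
\end{equation}
where the matrices $X_e$ and the scalars $\beta_e,\gamma_e$ are
\[
X_e=t_e\Phi_W(Kb_e),\qquad\beta_e=b_e^TH^{-1}Kz,\qquad\gamma_e=b_e^TH^{-1}Kb_e .
\]
The pair $(W,W^e)$ is exchangeable, so
\begin{equation}\label{eq:mean}
\E Z(W)=\sum_e\E\big[E_e\Phi_W(Kb_e)\big]=\frac12\sum_e\E\big[t_e\big(\Phi_{W^e}(Kb_e)-\Phi_W(Kb_e)\big)\big]=\frac12\E\sum_et_e^2\gamma_eY_e .
\end{equation}

For the fluctuations we use Pisier's inequality~\cite{pisier}. It states that any function $f$ from $\{-1,1\}^m$ to a normed space satisfies
\[
\E\Vert f(\sigma)-\E f\Vert\lesssim\log(2m)\,\E\Big\Vert\sum_{j=1}^m\omega_j\big(f(\sigma^j)-f(\sigma)\big)\Big\Vert,
\]
where $\sigma,\omega$ are independent uniform sign vectors and $\sigma^j$ is $\sigma$ with coordinate $j$ flipped. Condition on $(W,W^*)$, and let $f(\sigma)$ be the value of $Z$ at the matrix whose entry $e$ is taken from $W$ or $W^*$ according to $\sigma_e$. Unconditionally, the matrices selected by $\sigma$ and $-\sigma$ have the joint law of $(W,W^*)$. There are at most $s^2$ entries, so
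\begin{equation}\label{eq:pisier}
\E\op{Z(W)-\E Z(W)}\le\E\op{f(\sigma)-f(-\sigma)}\lesssim\Lambda\,\E\Big\Vert\sum_e\omega_e\big(Z(W^e)-Z(W)\big)\Big\Vert_{\mathrm{op}} .
\end{equation}
The matrix Khintchine inequality~\cite[Theorem~4.1.1]{tropp15} states that for fixed matrices $X_e$,
\[
\E\Big\Vert\sum_e\omega_e\widehat X_e\Big\Vert_2\le\sqrt{2\Sigma\log n},\qquad
\Sigma=\max\Big\{\Big\Vert\sum_e\widehat X_e\widehat X_e^T\Big\Vert_2,\Big\Vert\sum_e\widehat X_e^T\widehat X_e\Big\Vert_2\Big\}.
\]
We apply it conditionally to the first two terms of~\eqref{eq:increment}, and use the triangle inequality for the third. Together with~\eqref{eq:mean} and~\eqref{eq:pisier}, this gives
\begin{equation}\label{eq:Xi}
\E\op{Z(W)}\lesssim\E\,\Xi,\qquad
\Xi=\Lambda^{3/2}\Big(\Sigma+\sum_et_e^2\beta_e^2\Big)^{1/2}+\Lambda\sum_et_e^2|\gamma_e| .
\end{equation}

\subsubsection{Bounding $\Xi$}
Suppose first that both $W$ and $W^*$ satisfy (E1)--(E4). By~\eqref{eq:entries}, $t_e^2\lesssim p\Lambda(P_e+W_e+W_e^*)$. By (E2), the vectors $a_e=t_eH^{-1/2}b_e$ therefore satisfy
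\begin{equation}\label{eq:frame}
\sum_ea_ea_e^T\preceq Cp\Lambda\, I .
\end{equation}
By (E2) and~\eqref{eq:GK}, $KHK^T\preceq3H$. So the matrix $K_0=H^{-1/2}KH^{1/2}$ has norm at most $\sqrt3$, and its rank is $k$.

We have $t_e^2\gamma_e=a_e^TK_0a_e$. Expand $K_0$ in its singular value decomposition, and apply the Cauchy--Schwarz inequality and~\eqref{eq:frame} to each of the $k$ terms. This gives
\[
\sum_et_e^2|\gamma_e|\lesssim pk\Lambda .
\]
Next, $t_e\beta_e=a_e^TH^{-1/2}Kz$, so that
\[
\sum_et_e^2\beta_e^2\lesssim p\Lambda\,(Kz)^TH^{-1}Kz\lesssim p\Lambda\, k\rho^2\lesssim p\Lambda .
\]

To bound $\Sigma$, let $T$ be any $M\times N$ matrix and put $a=H^{-1/2}\dv(W'\circ T)$. For every vector $\phi$,
\[
\big(\phi^T\dv(W'\circ T)\big)^2\le\phi^TH\phi\sum_{i,j}W_{i,j}T_{i,j}^2,
\]
and hence $\Vert a\Vert_2^2\le\sum_{i,j}W_{i,j}T_{i,j}^2$. The Frobenius inner product of $T$ and $X_e$ equals $a^TK_0a_e$. By~\eqref{eq:frame},
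\[
\sum_e\langle T,X_e\rangle^2\lesssim p\Lambda\sum_{i,j}W_{i,j}T_{i,j}^2 .
\]
Given a unit vector $\mathbf v\in\mathbb R^M$ and a column $j$, take $T$ supported on that column with $T_{i,j}=v_i/\sqrt{r_ic_j}$. Summing over $j$ yields
\[
\sum_e\Vert\widehat X_e^T\mathbf v\Vert_2^2\lesssim p\Lambda\sum_{i,j}\frac{W_{i,j}v_i^2}{r_ic_j}\le2p\Lambda .
\]
The same argument applies with rows and columns exchanged, so $\Sigma\lesssim p\Lambda$. Altogether, $\Xi\lesssim\Lambda^2(\sqrt p+pk)$ on this event.

On the complementary event a crude bound suffices. We always have $\Vert H^{-1}\Vert_2\le1/\delta\le e^\Lambda$, $\Vert K\Vert_2\le\sqrt s\le e^\Lambda$, and $n\le e^\Lambda$. Hence $\Xi$ is at most a fixed power of $e^\Lambda+\Vert W\Vert_1+\Vert W^*\Vert_1$. By~\eqref{eq:noise} with $t=1$, we have $\Pr\{\Vert W\Vert_1>2s+a\}\le e^{-a}$ for $a>0$. It follows that $\E\,\Xi^2\le e^{C_1\Lambda}$, where $C_1$ is universal and does not depend on $C_0$. By~\eqref{eq:prob} and the Cauchy--Schwarz inequality, the complementary event contributes at most $e^{-\Lambda}\le p$ to $\E\,\Xi$ if $C_0$ is large enough. With~\eqref{eq:Xi}, this proves~\eqref{eq:goalZ} and the theorem. \qed

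\subsection{Proof of Theorem~\ref{thm:lower}}
Throughout, $p$ is sufficiently small. Let $\ell=\lceil C_2\log(1/p)\rceil$ for a large universal constant $C_2$, and let
\[
J=\Big\lfloor\min\Big\{\frac k{2\ell},\frac{10^{-3}}p\Big\}\Big\rfloor,\qquad\mu=\frac{Jp}2\le10^{-3}.
\]
If $J<p^{-1/2}$, then $pk/\log(1/p)\lesssim\sqrt p$, and it suffices to produce an error of order $\sqrt p$ with a matrix $P$ of rank one. If $J\ge p^{-1/2}$, then the bracket in~\eqref{eq:lower} is $\mathcal O(\mu)$, and it suffices to produce an error of order $\mu$.

\subsubsection{An error of order $\sqrt p$}
In model (a), let $N=\lceil2/p\rceil$ and $P_{i,j}=1/N$, and make only the first row random. With probability at least $1/3$ there are at least $N/4$ disjoint pairs of columns $j,j'$ with $\xi_{1,j}=3/2$ and $\xi_{1,j'}=1/2$. Scaling preserves cross ratios, so $\widetilde P_{1,j}\widetilde P_{2,j'}=3\widetilde P_{1,j'}\widetilde P_{2,j}$ for each pair. One of these four entries must differ from $1/N$ by at least $1/(5N)$. Hence one of the first two rows of $\widetilde P-P$ has Euclidean norm at least $(200N)^{-1/2}$.

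In model (b), let $N=2$ and $P_{i,j}=1/2$. With probability tending to $1$ as $p\to0$, the matrix $W$ is positive and
\[
\frac{\widetilde P_{1,1}^2}{(1-\widetilde P_{1,1})^2}=\frac{W_{1,1}W_{2,2}}{W_{1,2}W_{2,1}} .
\]
By the central limit theorem, $(\widetilde P_{1,1}-1/2)/\sqrt p$ converges in law to a nondegenerate Gaussian variable, which gives the claim.

\subsubsection{The construction for $J\ge p^{-1/2}$}
We use parallel chains of blocks, as in the lower bound of~\cite{gkk} for perfect matchings. We add return paths and a single shortcut entry. The noise lowers the mass that each chain carries after scaling, and we will show that a fixed fraction of the total mass $\mu$ moves to the shortcut.

In model (a), set $\nu=\lceil2/p\rceil$ and $J'=J$. In model (b), set $\nu=J'=1$. Form a weighted directed graph with two distinguished nodes $o,o'$ and the following internally disjoint paths:
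\begin{itemize}
\item one arc from $o$ to $o'$ of weight $p/2$, called the \emph{shortcut};
\item $J-1$ \emph{forward paths} from $o$ to $o'$, each with $\ell$ arcs of weight $p/2$;
\item $J'$ \emph{return paths} from $o'$ to $o$, each with $\ell$ arcs of weight $\mu/J'$.
\end{itemize}
There are at most $2J\ell\le k$ nodes. At each node $a$, the incoming and outgoing weights have the same total $f_a\le\mu$.

Assign $\nu$ rows and $\nu$ columns to each node. Place the weight of an arc from $a$ to $a'$ in the first row of $a$ and the first column of $a'$. Fill the diagonal block of $a$ with
\[
\frac{\mathbf v_a\mathbf v_a^T}{\nu-f_a},\qquad\mathbf v_a=(1-f_a,1,\dots,1)^T\in\mathbb R^\nu,
\]
and set all other entries to zero. The resulting matrix $P$ is doubly stochastic, and its order is $N\le2J\ell\nu\lesssim p^{-2}\log(1/p)$. It is the sum of a matrix of rank at most $k$ and a matrix of norm at most $\mu$. So at most $k$ of its singular values exceed $\mu$. In model (a) its entries are at most $2p/3$, and we make exactly the arcs of the forward paths random. We will make $P$ positive at the end.

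In both models, $W$ is obtained from $P$ by multiplying each arc and each diagonal block by a scalar. Consider the event on which
\begin{enumerate}
\item[(i)] the shortcut entry of $W$ is at least $p/4$;
\item[(ii)] on each forward path, the product of the multipliers is at most $0.9^\ell$;
\item[(iii)] all multipliers of return arcs and of diagonal blocks lie in $[0.999,1.001]$.
\end{enumerate}
This event has probability at least $1/3$. In model (a), items (i) and (iii) always hold. Since $\E\log\xi=\frac12\log\frac34<\log0.9$, Hoeffding's inequality shows that (ii) fails on a given path with probability exponentially small in $\ell$. For large $C_2$ we can take a union bound over the at most $1/p$ paths. In model (b), item (i) has probability $1-e^{-1/2}>0.39$. A forward path contains a zero except with probability $(1-e^{-1/2})^\ell$. Item (iii) concerns $\mathcal O(\ell/p)$ Poisson variables with means at least $p^{-1/2}/2$, so it fails with probability tending to zero.

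\subsubsection{The shortcut entry of $\widetilde P$}
We work on the event (i)--(iii). The diagonal of $W$ is positive, so $\widetilde P$ exists by Theorem~\ref{thm:classical}(b). Comparing the row and column sums at a node $a$ shows that the incoming and outgoing arcs of $\widetilde P$ have the same total, which we call $\widetilde f_a$. In particular, $\widetilde P$ is constant along each forward or return path.

Each diagonal block of $\widetilde P$ has rank at most one, so it is determined by its row and column sums. Its top left entry is $(1-\widetilde f_a)^2/(\nu-\widetilde f_a)$, read as $1-\widetilde f_a$ if $\nu=1$. This lies between $(1-\widetilde f_a)^2/\nu$ and $1/\nu$, and the same holds for $P$ with $f_a$ in place of $\widetilde f_a$. Let $\pi_a$ be the ratio of $\widetilde P$ to $W$ at this entry. By (iii) and $\mu\le10^{-3}$,
\begin{equation}\label{eq:pi}
\pi_a\le1.004,\qquad\text{and}\qquad\pi_a\ge0.997\ \text{ if }\widetilde f_a\le\mu .
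\end{equation}
Let $\pi_*$ be the ratio of $\widetilde P$ to $W$ at the shortcut. By (i), $\pi_*\le4/p\le1.01^\ell$ if $C_2$ is large enough.

In any scaling of $W$, the ratio at an entry is the product of a row factor and a column factor. Multiplying along a path and passing to the limit, we find that the common value $f$ of $\widetilde P$ on the path satisfies
\begin{align}
f^\ell&=\pi_*\prod_{\text{arcs }e}W_e\prod_{\text{inner nodes }a}\pi_a&&\text{on a forward path},\label{eq:forward}\\
\pi_*f^\ell&=\prod_{\text{arcs }e}W_e\prod_{\text{all $\ell+1$ nodes }a}\pi_a&&\text{on a return path}.\label{eq:return}
\end{align}
By~\eqref{eq:forward}, \eqref{eq:pi}, and (ii), each forward path has $f\le1.01\cdot0.9\cdot1.004\cdot p/2\le0.92\,p/2$.

Suppose that the shortcut entry of $\widetilde P$ were at most $\mu/100$. Then $\widetilde f_o\le0.93\mu$, and hence $\widetilde f_a\le\mu$ for every node $a$. By~\eqref{eq:return}, \eqref{eq:pi}, and (iii), each return path would have
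\[
f\ge\frac{0.999\cdot0.997^2}{1.01}\cdot\frac\mu{J'}\ge0.98\frac\mu{J'} .
\]
This gives $\widetilde f_o\ge0.98\mu$, a contradiction. Therefore, since $J\ge200$,
\[
\Vert\widetilde P-P\Vert_2\ge\frac\mu{100}-\frac p2\ge\frac\mu{200} .
\]

Finally, in model (a) replace $P$ by $(1-\varepsilon)P+\varepsilon\one\one^T/N$ and keep the same multipliers. For small $\varepsilon>0$, this matrix is positive and doubly stochastic, its entries are at most $2p/3$, and at most $k$ of its singular values exceed $1/2$. The multipliers take finitely many values. By the continuity in Theorem~\ref{thm:classical}(b), the error on the above event remains at least $\mu/400$ when $\varepsilon$ is small enough. \qed

\end{document}
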